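# Rainbow stackings with any number of layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Ma, Xiang and Yan located the threshold for rainbow stackings of a fixed number $m$ of random edge-colourings of $K_n$. They asked for the threshold when $m\to\infty$ and proposed the first-moment root as a candidate. We determine the threshold for every $m=m(n)\ge2$, for graphs and for uniform hypergraphs. For graphs our window has optimal order up to $m=O(n^{11}\log n)$, and the first-moment root lies outside it once $m\gg n/\log n$. We also find the limit law inside the window when $m=o(n^3/\log^3n)$. This law is new even for $m=2$.

## 1. Introduction

Fix $k\ge2$ and let $\mathcal K=\binom{[n]}k$. Let $\chi_1,\dots,\chi_m:\mathcal K\to[r]$ be independent uniformly random colourings. A tuple $\sigma\in S_n^m$ is a *rainbow stacking* if $\chi_1(\sigma_1^{-1}e),\dots,\chi_m(\sigma_m^{-1}e)$ are distinct for every $e\in\mathcal K$. Multiplying all $\sigma_i$ on the left by one permutation preserves this property, so we let $Z$ count the rainbow stackings with $\sigma_1=\mathrm{id}$. Put
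$$N=\binom nk,\qquad L=\log n!,\qquad R=\frac{mN}{2L},\qquad \mu=\mathbb EZ=n!^{m-1}\prod_{i=1}^{m-1}\Big(1-\frac ir\Big)^N .$$

### Previous results

For $k=2$ and fixed $m$, Alon, Defant and Kravitz [2] proved that the transition occurs at $r=R+O(1)$. They remarked that their proof allows slowly growing $m$, and suggested studying hypergraphs.

The best previous result is due to Liu, Ma, Xiang and Yan [6], again for $k=2$ and fixed $m$. For any $\omega\to\infty$, they place the transition within $\omega/\log^2n$ of $R+(2m-1)/6$. They ask for the threshold when $m\to\infty$ and propose the root $r_{\rm FM}$ of $\mu=1$. They note that new ideas seem necessary from $m\asymp n/\log n$ onwards.

### New results

Write
$$M=mN,\qquad \varepsilon=\frac mr,\qquad \lambda=\frac Mr,\qquad \eta=\frac LN,\qquad s=\frac m{\sqrt{2r}} .$$
Let $d_c$ be the total number of edges of colour $c$, and let $\mathcal E=\{\max_cd_c\le N\}$. By the pigeonhole principle, $Z=0$ outside $\mathcal E$. For real $r\ge2R/3$ define
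$$g(d)=\log\frac{\mathbb P(\mathrm{Po}(\lambda)=d)}{\mathbb P(\mathrm{Bin}(N,\varepsilon)=d)}\quad(d\le N),\qquad g(d)=0\quad(d>N),$$
$$\kappa=\mathbb E\,g(\mathrm{Po}(\lambda)),\qquad H=\log\mu-r\kappa,\qquad Y=\mu\,e^{-\sum_cg(d_c)}\mathbf 1_{\mathcal E}.$$
We show in Section 2 that $H$, as a function of $r$, has a unique zero $r_*$, and that
$$r_*=r_{\rm FM}+(1+o(1))\frac{m^2}{4(m-1)L},\qquad r_{\rm FM}=R+\frac{2m-1}6+O(m\eta).\tag{1}$$
The width of the window will be
$$\nu=\frac N{L^2}\big(1+\sqrt{m\eta}\big).$$

**Theorem 1.** There is $C=C(k)$ such that the following holds for all $m=m(n)\ge2$, $r=r(n)$ and $\omega=\omega(n)\to\infty$.

(a) If $r\le r_*-\omega\nu$, then with high probability (whp) there is no rainbow stacking.

(b) If $r\ge r_*+\omega\nu+Cmn^{-3k}/\log^2n$, then whp either $\mathcal E$ fails or $Z=(1+o(1))Y>0$. If also $\log m\le N$, then $\mathcal E$ holds whp.

(c) If $m=O(n^{7k-3}\log n)$ and $r=r_*+O(\nu)$, then $\mathbb P(Z>0)$ is bounded away from $0$ and $1$.

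In the range of (c), the last term in (b) is $O(\nu)$, so the window has order exactly $\nu$.

**Theorem 2.** Suppose $m=o(n^{k+1}/\log^3n)$. Let $G$ be standard normal and put $\Lambda=\mu e^{sG-s^2/2}$. For every $r=r(n)$ and every fixed $j\ge0$,
$$\mathbb P(Z=j)=\mathbb E\big[e^{-\Lambda}\Lambda^j/j!\big]+o(1).$$

**Corollary 3.** For every $m=m(n)\ge2$, the existence of a rainbow stacking has a sharp threshold at
$$r=(1+o(1))\max\Big\{\frac{mN}{2L},\ e\,m^{1+1/N}\Big\}.$$

For graphs these results say the following.

* For fixed $m$, Theorem 1 contains the theorem of [6], and Theorem 2 resolves its window. At $r=R+\frac{2m-1}6+\frac x{\log^2n}$ with $x$ bounded,
$$\mathbb P(Z>0)=1-\exp\big(-e^{4(m-1)x/m}\big)+o(1).$$
* For $m=O(n/\log n)$, the window is $r_{\rm FM}+O(1/\log^2n)$.
* For $m\gg n/\log n$, we have $r_*-r_{\rm FM}\gg\nu$, so the proposed centre is wrong. For $m\gg n\log n$ it is wrong by an unbounded number of colours.
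* For $n/\log n\ll m\ll n^3/\log^3n$, the transition is Gaussian: at $r=r_*+\frac x2\sqrt{mN/L^3}$ we have $\mathbb P(Z>0)=\mathbb P(G\le x)+o(1)$.

We do not determine the width of the window beyond the range of Theorem 1(c).

### Method

For large $m$, fluctuations of the colour counts make $\mathbb EZ^2/\mu^2$ unbounded. We therefore apply the second moment method to $Z/Y$. Weighting a second moment [1] and removing a dominant fluctuation [5] are established ideas. The main step here is Proposition 9, which decouples the colour classes at a total cost of a factor $1+o(1)$, uniformly in $m$.

The conflict graph and the statistic $\mathrm{wt}$ below come from [2]. Exposing a few constraints last to obtain a limit law follows Sah and Sawhney [8].

**Conventions.** Constants depend only on $k$, and $n$ is large. We write $(x)_j$ for a falling factorial and $\mathbb E[X;\mathcal A]=\mathbb E[X\mathbf 1_{\mathcal A}]$. If $\lambda>3L$, then $\mu\le e^{(m-1)(L-\lambda/2)}\to0$, which settles all our claims in that case. So we assume throughout that $\lambda\le3L$. Then
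$$\varepsilon\le3\eta=O(\log n/n),\qquad \lambda\varepsilon=O(\log^2n),\qquad \lambda\eta^2\log n=o(1),\qquad M/r^3=o(1).$$

## 2. The colour counts

Let $h(d)=N/(N-d)$ for $d<N$, and $h(d)=0$ for $d\ge N$. Let $w(d)=h(0)\cdots h(d-1)$, so that $w(d)=N^d/(N)_d$ for $d\le N$. Then
$$g(d)=\log w(d)-\lambda-(N-d)\log(1-\varepsilon)\qquad(d\le N).\tag{2}$$
Considering $d\le N/2$ and $d>N/2$ separately gives
$$|h(d)^2-1|=O\big(\eta e^{d/(4L)}\big)\qquad(d\ge0).\tag{3}$$
Put $\theta=\mathbb P(\mathcal E)$. The union bound gives
$$1-\theta\le r\lambda^{N+1}/(N+1)!\le m(e\varepsilon)^N,$$
which proves the last sentence of Theorem 1(b).

**Lemma 4.** For $x\in\{\lambda,\,M/(r+1)\}$ we have $\mathbb P(\mathrm{Po}(x)\le N)^r=\theta+o(1)$.

*Proof.* If $m\le N^2$, the same union bound shows that both sides are $1-o(1)$. Suppose $m>N^2$. Let $u(t)$ be the probability that no colour occurs more than $N$ times in $t$ independent samples. Deleting $t'-t$ of $t'$ samples at random hits a given set of $N+1$ samples with probability at most $(N+1)(t'-t)/t'$. Hence $|u(t)-u(M)|\le(N+1)|t-M|/M$. The two quantities in the lemma are $\mathbb Eu(\mathrm{Po}(rx))$ and $u(M)$. They differ by $O(N(\sqrt M+\lambda)/M)=o(1)$. ∎

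**Lemma 5.**

(i) $\partial\kappa/\partial\lambda=(1+O(\eta))\lambda/(2N^2)$, and $r\kappa=(1+O(\eta))s^2/2$.

(ii) On $\mathcal E$ we have $\log Y=H+sG_n$, where $G_n=(r\kappa-\sum_cg(d_c))/s$ is bounded in probability. If $\lambda\ge1$, then $G_n\to G$ in distribution.

*Proof.* Put $x(d)=(d-\lambda)/(N-\lambda)$ and $\nabla g(d)=g(d+1)-g(d)$. By (2), $\nabla g=-\log(1-x)$ for $d<N$ and $\partial_\lambda g=-x$ for $d\le N$. Also $g=O(N)$ everywhere.

Let $\xi$ be either $\mathrm{Po}(\lambda)$, or $\mathrm{Bin}(t,1/r)$ with $|t-M|\le\sqrt M\log n$. In both cases $\mathbb E|\xi-\lambda|^j=O(\lambda L)$ for $j=3,4$, and $\mathbb E[(N+\xi)^2;\xi>N/2]=O(\lambda N^{-5})$. Hence $f=\nabla g-x$ satisfies
$$\mathbb Ef(\xi)^2=O(\lambda L/N^4).\tag{4}$$

(i) For Poisson $\xi$,
$$\partial_\lambda\kappa=\mathbb E[\nabla g(\xi)+\partial_\lambda g(\xi)]=\tfrac12\mathbb Ex(\xi)^2+O(\lambda L/N^3).$$
This is the first claim. Integrating from $\lambda=0$, where $\kappa$ vanishes, gives the second.

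(ii) Draw colours one at a time, and let $\Sigma_t$ be $\sum_cg(d_c)$ after $t$ draws. Let $M'\sim\mathrm{Po}(M)$ be independent. Whp $|M'-M|\le\sqrt M\log n$.

Let $\xi_t\sim\mathrm{Bin}(t,1/r)$ be the current count of the colour drawn at step $t+1$. Then
$$\Sigma_{t+1}-\Sigma_t=\frac{\xi_t-t/r}{N-\lambda}+\frac{t/r-\lambda}{N-\lambda}+f(\xi_t).$$
Sum this between $M$ and $M'$, and note that $s^2=M\lambda/(2N^2)$. The first terms are martingale differences of total variance $O(\sqrt M\lambda\log n/N^2)=o(s^2)$. The second terms total $O(\varepsilon\log^2n)=o(s)$. By (4), the third terms have total expected absolute value $o(s)$. Thus $(\Sigma_{M'}-\Sigma_M)/s\to0$ in probability.

Now $\Sigma_{M'}$ is a sum of $r$ independent copies of $g(\xi)$ with $\xi\sim\mathrm{Po}(\lambda)$. Write
$$g(d)=\frac{(d)_2-2\lambda d+\lambda^2}{2(N-\lambda)}+\tilde g(d),\qquad\text{so that}\quad\nabla\tilde g=f.$$
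The Poisson Poincaré inequality $\operatorname{Var}\tilde g(\xi)\le\lambda\mathbb Ef(\xi)^2$ gives $r\operatorname{Var}\tilde g(\xi)=o(s^2)$. The variable $(\xi)_2-2\lambda\xi+\lambda^2$ has mean $0$ and variance $2\lambda^2$. Its fourth moment is $O(\lambda^4)$ when $\lambda\ge1$. Chebyshev's inequality and Lyapunov's central limit theorem finish the proof. ∎

By (i),
$$H=(m-1)\Big(L-(1+O(\eta))\frac\lambda2\Big),\qquad \frac{dH}{dr}=(1+O(\eta))\binom m2\frac N{r^2},\tag{5}$$
and the same estimates hold for $\log\mu$. So $r_*$ is unique and $r_*\sim R$. We have $\log\mu(r_*)\sim m^2/(4R)$, and the slope near $R$ is asymptotic to $(m-1)L/R$. This gives the first formula in (1). The second follows by expanding $\log(1-i/r)$ to second order.

## 3. The weighted first moment

A *cell* is a pair $(i,e)\in[m]\times\mathcal K$. It lies in *layer* $i$ and *column* $e$, and has colour $\chi_i(e)$. Let $I_\sigma$ be the indicator that $\sigma$ is rainbow. This makes sense for all $\sigma\in\mathrm{Sym}(\mathcal K)^m$. Set
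$$\mathbf w=\prod_cw(d_c),\qquad a=\Big(\frac{(r)_m}{r^m}\Big)^Ne^M(1-\varepsilon)^{rN-M},\qquad X=\frac{Z\,\mathbf w}{a\,n!^{m-1}} .$$
By (2), on $\mathcal E$ we have $Y=a\,n!^{m-1}/\mathbf w$ and $X=Z/Y$. Also
$$\log a=-N\sum_{i=0}^{m-1}\int_0^1\log\Big(1-\frac x{r-i}\Big)dx=\frac\lambda2+\frac{M(3m-1)}{12r^2}+O(\lambda\varepsilon^2).\tag{6}$$
We shall truncate to the event $\mathcal G=\{\sum_ce^{d_c/L}\le r\log n\}$. It holds whp by Markov's inequality.

Call a graph $\Gamma$ on a set of cells *admissible* if its maximum degree is at most $2m-2$ and any two of its cells in the same column are adjacent. Let $\mathbb P_\Gamma$ be the law on proper $r$-colourings of $\Gamma$ proportional to $\mathbf w$.

**Lemma 6.** Let $\Gamma\subseteq\Gamma'$ be admissible graphs on the same cells.

(i) Under $\mathbb P_\Gamma$, each $d_c$ is stochastically dominated by $\mathrm{Po}(M/(r-2m))$.

(ii) If $\Gamma'$ has $j$ more edges than $\Gamma$, then $\mathbb P_\Gamma(\text{proper on }\Gamma')\le e^{-(1-C_1\eta)j/r}$ for a constant $C_1$.

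*Proof.* (i) Given a colouring with $d_c=d+1$, choose a cell of colour $c$ and give it another proper colour. There are at least $(d+1)(r-2m)$ choices, and the weight is multiplied by at least $1/h(d)$. Each resulting colouring arises at most $m(N-d)$ times. Hence
$$(d+1)\,\mathbb P_\Gamma(d_c=d+1)\le\frac M{r-2m}\,\mathbb P_\Gamma(d_c=d),$$
which implies the domination.

(ii) Add the edges one at a time. It suffices to show that non-adjacent cells $u,v$ have the same colour with probability at least $(1-O(\eta))/r$.

Fix a proper colouring of $\Gamma-u-v$, and measure the weights of its extensions relative to its own weight. The extensions in which $u,v$ agree have total weight at least $r-4m$. With $\bar h(d)=\max\{h(d),h(d+1)\}$, all extensions together have weight at most $(\sum_c\bar h(d_c))^2\le r\sum_c\bar h(d_c)^2$. By (3) and (i), this has expectation at most $r^2(1+O(\eta))$ under $\mathbb P_{\Gamma-u-v}$. ∎

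**Proposition 7.** $\mathbb EX\ge\theta-o(1)$ and $\mathbb E[X;\mathcal G]=(1-o(1))\mathbb EX$.

*Proof.* The second claim follows from Lemma 6(i) and Markov's inequality.

For the first, let $T_1,\dots,T_r$ be independent with density $t^Ne^{-t}/N!$, and put $x_c=\lambda/T_c$. Direct integration gives, for $d\le N$,
$$\mathbb E[x_c^d(1-x_c)^{N-d};\,x_c<1]=e^{-\lambda}\varepsilon^dw(d).$$
A colouring with $I_{\rm id}=1$ is an $r\times N$ zero-one matrix with column sums $m$, together with an ordering of the ones in each column. Let $Q(x)$ be the probability that independent Bernoulli variables with means $x_1,\dots,x_r$ sum to $m$. Let $Q_0=Q(\varepsilon,\dots,\varepsilon)\asymp m^{-1/2}$. Summing over matrices, and using $a=(m!\,e^mm^{-m}Q_0)^N$, gives
$$\mathbb EX=\mathbb E[\mathbf wI_{\rm id}]/a=\mathbb E\big[(Q(x)/Q_0)^N;\ \max_cx_c<1\big].$$
The event here has probability $\mathbb P(\mathrm{Po}(\lambda)\le N)^r=\theta+o(1)$.

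Each $\delta_c=x_c-\varepsilon$ has mean $0$ and variance $\varepsilon^2/(N-1)$. So whp
$$v:=\Big(\sum_c\delta_c\Big)^2+\sum_c\delta_c^2\le\sqrt\eta\,\frac mN .$$
It remains to show that $Q(x)/Q_0=1+O(v/m)$ in this case. We use an expansion in the style of Roos [7].

Let $f(u)=\prod_c(1+\delta_cu)$. Since $|1+y|\le\exp(\operatorname{Re}y+|y|^2/2)$, we have $|f(u)|\le\exp(\sqrt v|u|+v|u|^2/2)$. Hence
$$f(u)=1+f'(0)u+O\big(v|u|^2e^{v|u|^2}\big).$$
This follows from Cauchy's estimate if $\sqrt v|u|\le1/2$, and from the triangle inequality otherwise. With $y=e^{it}-1$,
$$Q(x)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-imt}(1+\varepsilon y)^rf\Big(\frac y{1+\varepsilon y}\Big)dt .$$
The constant term of $f$ contributes $Q_0$. The linear term contributes $0$, because $\mathrm{Bin}(r-1,m/r)$ gives equal mass to $m-1$ and $m$. Since $|1+\varepsilon y|^r\le e^{-\Omega(mt^2)}$, the remainder contributes $O(vm^{-3/2})$. ∎

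## 4. Two stackings

Fix $\pi\in\mathrm{Sym}(\mathcal K)^m$. Let $q(\tau)$ be the number of elements of $\mathcal K$ fixed by $\tau$, and put $q_{ij}=q(\pi_i^{-1}\pi_j)$. Define
$$\mathrm{wt}=\sum_{i<j}q_{ij},\qquad\Delta=\mathrm{wt}-\binom m2,\qquad F(\pi)=a^{-2}\,\mathbb E[\mathbf w^2I_{\rm id}I_\pi;\mathcal G].$$
Regard the cell $(i,e)$ as an edge from $e$ to $\pi_i(e)$ in an $m$-regular bipartite multigraph, with $N\times N$ biadjacency matrix $W$. Then $I_{\rm id}I_\pi=1$ exactly when every colour class is a matching.

Put $A_{ef}=W_{ef}-m/N$, and write $\|\cdot\|$ for the Frobenius norm. The matrix $A$ has zero row and column sums, and
$$\|W\|^2=M+2\,\mathrm{wt},\qquad\|A\|^2=M-m+2\Delta .$$
For a matrix $B$, let $\operatorname{per}_j(B)$ be the sum of its $j\times j$ subpermanents. Then $\mathcal P(B)=\sum_{j\ge0}\operatorname{per}_j(B)$ is the total weight of all matchings.

**Lemma 8.** Let $B$ be a complex square matrix with zero row and column sums. Suppose the row and column sums of $|B|=(|B_{xy}|)$ are at most $\delta\le1/8$. Then
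$$\mathcal P(B)=\exp\Big(\frac12\sum B_{xy}^2+\frac23\sum B_{xy}^3+O(\delta^2\|B\|^2)\Big).$$

*Proof.* View $B$ as symmetric edge weights on a complete bipartite graph. Let $\mathcal P_S$ be the matching sum after deleting the vertex set $S$, and put $\rho_S=\mathcal P_S/\mathcal P$. For $x\notin S$,
$$\mathcal P_S=\mathcal P_{S+x}+\sum_{y\notin S}B_{xy}\mathcal P_{S+x+y}.$$
Downward induction on $S$ gives $\mathcal P_S\ne0$ and $|\mathcal P_{S+x}/\mathcal P_S-1|\le4\delta$.

For $x,y$ on opposite sides, the Heilmann–Lieb identity [4] states that
$$\mathcal P\,\mathcal P_{xy}-\mathcal P_x\mathcal P_y=\sum_{\gamma}\mathcal P_{V(\gamma)}^2\prod_{e\in\gamma}B_e,$$
where $\gamma$ runs over paths from $x$ to $y$. To see this, superimpose two matchings and exchange them along the component of $y$, unless that component contains $x$. Therefore
$$\rho_{xy}=\rho_x\rho_y+B_{xy}\rho_{xy}^2+U_{xy},\qquad|U_{xy}|\le\sum_{j\ge3}4^{j+1}(|B|^j)_{xy}.\tag{7}$$
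The operator norm of $|B|$ is at most $\delta$. So $U_{xy}=O(\delta^3)$ and $\|U\|=O(\delta^2\|B\|)$.

Let $v_x=\rho_x-1=O(\delta)$. The recurrence, (7) and the zero sums give
$$v_x=-\rho_x(Bv)_x-\sum_yB_{xy}\big(B_{xy}\rho_{xy}^2+U_{xy}\big).$$
Thus $v_x=O(\delta^2)$, and so $\rho_{xy}=1+B_{xy}+O(\delta^2)$. By Cauchy–Schwarz we also get $\|v\|\le2\delta\|v\|+O(\delta\|B\|)$, whence $\|v\|=O(\delta\|B\|)$. Summing over edges,
$$\sum B_{xy}\rho_{xy}=\sum B_{xy}\big(v_xv_y+B_{xy}\rho_{xy}^2+U_{xy}\big)=\sum B_{xy}^2+2\sum B_{xy}^3+O(\delta^2\|B\|^2).$$
Applied to $tB$, the left side equals $t\frac d{dt}\log\mathcal P(tB)$. Divide by $t$ and integrate over $[0,1]$. ∎

Let $\beta(\pi)=e^{\lambda\varepsilon}$ if $m>n$ and $\max W_{ef}>m/\sqrt n$. Let $\beta(\pi)=1$ otherwise.

**Proposition 9.** Uniformly in $\pi$,
$$F(\pi)\le(\theta+o(1))\,\beta(\pi)\exp\big((1+o(1))\Delta_+/r\big).$$

*Proof.* For a set $S$ of cells, let $\phi(S)=w(|S|)^2$ if $S$ is a matching, and $\phi(S)=0$ otherwise. Put $p=1/(r+2)$ and $z=p/(1-p)=1/(r+1)$.

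**Step 1: decoupling the colours.** Expose the colours of the cells in some order $u_1,\dots,u_M$. For $S\subseteq\{u_1,\dots,u_t\}$ let $V_t(S)=\mathbb E\phi(S\cup T)$, where $T$ contains each later cell independently with probability $p$.

Let $\Phi_t=\prod_cV_t(S_c)$, where the $S_c$ are the colour classes at time $t$, except that $\Phi_t=0$ if $\sum_ce^{|S_c|/L}>r\log n$. Then $\Phi_0=V_0(\emptyset)^r$ and $\mathbb E\Phi_M=a^2F(\pi)$. If $\Phi_{t-1}=0$, then $\Phi_t=0$.

Condition on a history with $\Phi_{t-1}>0$ and classes $S_c$. Put $K_c=V_t(S_c+u_t)/V_t(S_c)$. Since $V_{t-1}(S_c)=V_t(S_c)(1+p(K_c-1))$,
$$\frac{\mathbb E[\Phi_t\mid\text{history}]}{\Phi_{t-1}}\le\frac{r^{-1}\sum_cK_c}{\prod_c(1+p(K_c-1))}\le\frac{e^{pr-1}}{pr}\exp\Big(\frac1{2r^2}\sum_c(K_c-1)^2\Big).\tag{8}$$
Here we used $y\le e^{y-1}$ with $y=p\sum K_c$, and $\log(1+x)\ge x-x^2/(2(1-p))$ for $x\ge-p$.

If $u_t$ shares an endpoint with a cell of $S_c$, then $K_c=0$. Along any history this happens for at most $M(m-1)$ pairs $(t,c)$, because at most that many pairs of cells share an endpoint. For every other $c$ we claim that
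$$|K_c-1|=O\big(\eta e^{|S_c|/(4L)}\big).\tag{9}$$

Write $S=S_c$, and let $\mathbb P^*$ be the law of $T$ reweighted by $\phi(S\cup T)$. Then
$$K_c=\mathbb E^*\big[h(|S|+|T|)^2;\ T\text{ shares no endpoint with }u_t\big].$$
In particular $K_c\le N^2$, which proves (9) when $|S|>N/2$.

Suppose $|S|\le N/2$. A matching of size $d$ has at most $m(N-d)$ extensions by one cell. Hence
$$(j+1)\,\mathbb P^*(|T|=j+1)\le\lambda\,h(|S|+j)\,\mathbb P^*(|T|=j).$$
Since $(x)_j\ge(x/e)^j$ for integers $x\ge j$, it follows that $\mathbb P^*(|T|=j)\le(2e\lambda)^j/j!$. This is at most $e^{-j}$ for $j\ge6e^3L$, so $\mathbb E^*e^{|T|/L}=O(1)$. By (3),
$$\mathbb E^*|h(|S|+|T|)^2-1|=O\big(\eta e^{|S|/(4L)}\big).$$
A given cell lies in $T$ with probability at most $z\,\mathbb E^*h(|S|+|T|)^2$, and at most $2m$ cells share an endpoint with $u_t$. This proves (9).

By the truncation, the terms (9) contribute $O(\lambda\eta^2\log n)=o(1)$ in total to the exponents in (8). Also $e^{pr-1}/(pr)=\exp(2/r^2+O(r^{-3}))$. Let $b_t$ be the number of earlier cells sharing an endpoint with $u_t$. It is deterministic, bounds the number of colours excluded from (9), and satisfies $\sum_tb_t\le M(m-1)$. Iterating (8) therefore gives
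$$a^2F(\pi)\le V_0(\emptyset)^r\exp\Big(\frac{2M}{r^2}+\frac{M(m-1)}{2r^2}+o(1)\Big).\tag{10}$$

**Step 2: one colour.** Expanding $W_{ef}=A_{ef}+m/N$ gives
$$\operatorname{per}_d(W)=\sum_{j\le d}\operatorname{per}_j(A)\Big(\frac mN\Big)^{d-j}\frac{(N-j)_{d-j}^2}{(d-j)!}.$$
Moreover $w(d)(N-j)_{d-j}=w(j)N^{d-j}$. Put $B=zA$ and $P_j=\mathbb P(\mathrm{Po}(Mz)\le N-j)$. Then
$$V_0(\emptyset)=(1+z)^{-M}\sum_{d\le N}w(d)^2z^d\operatorname{per}_d(W)=\frac{e^{Mz}P_0}{(1+z)^M}\sum_{j\le N}c_j\operatorname{per}_j(B),$$
where $c_j=w(j)^2P_j/P_0$. We have $c_j=1+O(j^2/N)$ for $j\le\sqrt N$, and $0\le c_j\le e^{2j}$ for all $j$.

Let $b=\|B\|^2\le\lambda\varepsilon=O(\log^2n)$. For complex $|t|\le30$, Lemma 8 gives $\mathcal P(tB)=\exp(t^2b/2+O(\varepsilon b))$, where $\varepsilon b=o(1)$. Cauchy's estimate for $\mathcal P(tB)-1$ yields
$$|\operatorname{per}_j(B)|=O\big(b\,e^{\rho^2b/2}\rho^{-j}\big)\qquad(j\ge1,\ 1\le\rho\le30).$$
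Take $\rho=1+(\log n)^{-2}$ for $j\le\sqrt N$, and $\rho=30$ for larger $j$. We obtain
$$\sum_jc_j\operatorname{per}_j(B)=\mathcal P(B)\big(1+O(b\log^6n/N)\big).$$

Let $\Theta=\sum A_{ef}^2(A_{ef}-1)_+$, so that $\sum A_{ef}^3\le\|A\|^2+\Theta$. Use Lemma 8 again, together with $\|A\|^2\le M+2\Delta_+$ and $z-\log(1+z)=z^2/2-z^3/3+O(z^4)$. This gives
$$r\log\frac{V_0(\emptyset)}{P_0}\le rMz^2+\frac{rMz^3}3+(1+o(1))\frac{\Delta_+}r+\frac\Theta{r^2}+o(1).$$
The first two terms equal $\lambda-5M/(3r^2)+o(1)$. Adding the exponent in (10) turns them into $\lambda+M(3m-1)/(6r^2)+o(1)$. By (6), this is $2\log a+o(1)$. Lemma 4 now gives
$$F(\pi)\le(\theta+o(1))\exp\big((1+o(1))\Delta_+/r+\Theta/r^2\big).$$

**Step 3: the cubic term.** If $m\le n$, then $\Theta\le m\sum W_{ef}(W_{ef}-1)=2m\,\mathrm{wt}$. Hence $\Theta/r^2\le n\varepsilon^2+2\varepsilon\Delta_+/r$. If $m>n$, then $\Theta\le\|A\|^2\max W_{ef}$. Hence $\Theta/r^2\le\lambda\varepsilon\max W_{ef}/m+2\varepsilon\Delta_+/r$. Both bounds give the proposition. ∎

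## 5. Sums over permutations

Put $\alpha=\mathrm{wt}/(\binom m2N)\in[0,1]$ and $D=\binom m2N-\mathrm{wt}$. If $\tau\in S_n$ moves $j$ points, then $q(\tau)\le\binom{n-j}k+j\binom{n-2}{k-2}$. Therefore
$$1-q(\tau)/N\ge(1-O(1/n))\big(1-(1-j/n)^k\big).\tag{11}$$

**Proposition 10.**

(i) For uniform $\pi\in\mathrm{Sym}(\mathcal K)^m$, we have $\mathbb EF(\pi)\le\theta+o(1)$.

(ii) For uniform $\pi\in S_n^m$, if $\lambda\le(2+o(1))L$, then $\mathbb E[F(\pi);\alpha\le7/8]\le\theta+o(1)$.

*Proof.* In both cases $W_{ef}\sim\mathrm{Bin}(m,1/N)$. So $\mathbb P(\beta\ne1)\le N^2(e\sqrt n/N)^{\sqrt n}$, and $\mathbb E\beta^2=1+o(1)$. Also $\mathbb Eq(\tau)=1$ for uniform $\tau$. We prove (ii), and obtain (i) in Step 2.

**Step 1: splitting $q$.** Let $\zeta$ be the number of cycles of length at most $k$ in a uniform $\tau\in S_n$. Then
$$\mathbb P(\zeta\ge j)\le\mathbb E\binom\zeta j\le\frac{k^j}{j!},\qquad q\le(k\zeta)^k,\qquad \frac qN\le\Big(\frac{k\zeta}n\Big)^2 .$$
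Let $\delta=1/(600k^2)$, $q'=q\mathbf 1_{\zeta\le\delta n}$ and $q''=q-q'$. For $3\le\zeta\le\delta n$ we have $\eta q\le k^2\zeta^2\log n/n\le2k^2\delta\,\zeta\log\zeta$. Hence
$$\mathbb E\big[q'^2e^{144\eta q'}\big]=O(1),\qquad\mathbb Eq''^2\le e^{-\delta L/2}.\tag{12}$$

Let $\gamma=\delta/144$ and $\alpha_0=\gamma^3/2$. If $\alpha\le\alpha_0$, then
$$\sum_{i\ne j}q_{ij}\le\gamma M\quad\text{for every }j.\tag{13}$$
Indeed, this sum is at most $\mathrm{wt}\le\alpha mM$, which suffices when $m\le2/\gamma^2$. By Cauchy–Schwarz it is also at most $\sqrt N\|W\|\le M\sqrt{\alpha+1/m}$, which suffices otherwise.

**Step 2: $\alpha\le\alpha_0$.** Put $t=3/r$. By Proposition 9 and Cauchy–Schwarz, it suffices to prove $\mathbb E[e^{t\Delta_+};\alpha\le\alpha_0]\le1+o(1)$. The $q_{ij}$ are pairwise independent, so $t\,\mathbb E|\Delta|=O(\varepsilon)$. Since $e^{x_+}\le e^x+|x|$, we may replace $\Delta_+$ by $\Delta$.

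Let $S_j(\tau)=\sum_{i<j}(q(\pi_i^{-1}\tau)-1)$, so that $\Delta=\sum_jS_j(\pi_j)$. Let $J_j(\tau)$ be the indicator that $\sum_{i<j}q(\pi_i^{-1}\tau)\le\gamma M$. Put $\psi(x)=e^x-1-x$ and $U_j=\mathbb E_\tau[\psi(2tS_j)J_j]$.

Since $\mathbb E_\tau S_j=0$ and $1+2tS_j\ge0$, we have $\mathbb E_\tau[e^{2tS_j}J_j]\le1+U_j$. Thus $\prod_je^{2tS_j(\pi_j)}J_j(\pi_j)/(1+U_j)$ has mean at most $1$. By (13), Cauchy–Schwarz and Hölder's inequality,
$$\mathbb E[e^{t\Delta};\alpha\le\alpha_0]^2\le\mathbb E\prod_j(1+U_j)\le\max_j\mathbb E(1+U_j)^m .$$

Fix $j$, and split $S_j=S'+S''$ into the centred sums of $q'$ and $q''$. By convexity $U_j\le(U'+U'')/2$, where $U'=\mathbb E_\tau\psi(4tS')$ and $U''=\mathbb E_\tau[\psi(4tS'')J_j]$. By convexity again, it suffices to show that $\mathbb E(1+U')^m$ and $\mathbb E(1+U'')^m$ tend to $1$.

For $U'$, use Jensen's inequality, the bound $1+\psi(x)\le e^{\min(x^2,|x|)}$, and $4tm\le36\eta$. They give
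$$\mathbb E(1+U')^m\le\mathbb Ee^{\Xi},\qquad\Xi=\min\{(36\eta S')^2/m,\ 36\eta|S'|\}.$$
For each fixed $\tau$, the variable $S'$ is a sum of at most $m$ independent centred copies of $q'$. By (12) and Chernoff's bound,
$$\mathbb P(|S'|\ge x)\le2\exp\big(-\min\{\Omega(x^2/m),\,72\eta x\}\big).$$
So $\mathbb P(\Xi\ge y)\le2e^{-2y}$. Since also $\mathbb E\Xi=O(\eta^2)$, we get $\mathbb Ee^\Xi\to1$.

For $U''$, the bound $\psi(x)\le x^2e^{x_+}$ gives $U''\le16t^2e^{\delta L/4}\|S''\|_2^2$. Here the norm is that of $L^2(S_n)$ with the uniform probability measure. In this space $S''$ is a sum of at most $m$ independent centred vectors, each of norm at most $v=e^{-\delta L/4}$. The bounded differences inequality gives
$$\mathbb P\big(\|S''\|_2\ge v\sqrt m\,(1+x)\big)\le e^{-x^2/2}.$$
Since $mU''\le o(1)\,\|S''\|_2^2/(mv^2)$, we get $\mathbb Ee^{mU''}\to1$.

For $\mathrm{Sym}(\mathcal K)$ we have $\mathbb P(q\ge j)\le1/j!$. The same argument with $q'=q$, $q''=0$ and $J_j=1$ needs no restriction on $\alpha$. This proves (i).

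**Step 3: $\alpha_0<\alpha\le7/8$.** Let $y_{ij}$ be the proportion of points of $[n]$ fixed by $\pi_i^{-1}\pi_j$. Let $\bar\alpha$ be the average of $y_{ij}^2$ over pairs. By (11), $\bar\alpha\ge\alpha-o(1)$. Let $\xi_1$ be the average of $y_{ij}-y_{ij}^2$. Let $\xi_2$ be the average of $|y_{il}-y_{jl}|$ over distinct $i,j,l$, with $\xi_2=0$ if $m=2$.

Let $y,y'$ be the values at two independent uniform pairs. Two disjoint pairs can be linked through a third pair meeting both, so $\mathbb E|y-y'|\le2\xi_2$. Therefore
$$\bar\alpha(1-\bar\alpha)\le\mathbb E\,y^2(1-y^2)+\mathbb E(y^2-y'^2)_+\le2\xi_1+2\xi_2 .$$
Put $T_{ij}=y_{ij}+\sum_{l\ne i,j}\max(y_{il},y_{jl})$. Its average over pairs is
$$(m-1)(\bar\alpha+\xi_1)+\frac{m-2}2\xi_2\ \ge\ (m-1)\Big(\bar\alpha+\frac{\bar\alpha(1-\bar\alpha)}8\Big)\ \ge\ (m-1)\Big(\alpha+\frac{\alpha_0}{64}-o(1)\Big).$$
On the other hand, $\Delta_+/r\le\mathrm{wt}/r\le(\alpha+o(1))(m-1)L$. So Proposition 9 gives
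$$F(\pi)\le e^{-(\alpha_0/64-o(1))(m-1)L}\sum_{i<j}e^{LT_{ij}} .$$
We have $\mathbb Ee^{Ly_{12}}\le\sum_jn^j/j!=e^n$. Conditioning on $\pi_i,\pi_j$ then gives $\mathbb Ee^{LT_{ij}}\le(2e^n)^{m-1}$. Hence this range contributes $o(1)$. ∎

It remains to treat tuples close to the identity. Let $R_1=R(1+1/\log n)$. Let $\sum^*$ denote the sum over $\pi\in S_n^m$ with $\pi_1=\mathrm{id}$, $\pi\ne\mathrm{id}$ and $\alpha>7/8$.

**Lemma 11.** There is a constant $C_0$ such that, for $t\in\{0.9,1\}$,
$$\mathcal N_t:=\sum\nolimits^*e^{-tD/R_1}\le\exp\big(C_0mn^{2-4kt}\big)-1+o(1).$$

*Proof.* The numbers $x_{ij}=1-q_{ij}/N$ satisfy the triangle inequality. Choose $i$ minimising $\sum_jx_{ij}$, and multiply $\pi$ on the left so that $\pi_i=\mathrm{id}$. Distinct terms of the sum give distinct tuples.

Write $x_j=x_{ij}$ and $T=\sum_jx_j\le m/8$. For every $j$ we have $\sum_lx_{jl}\ge\max(T,mx_j-T)$. Summing over $j$,
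$$2D/N\ge m\sum_j\big(x_j+(x_j-\tfrac14)_+\big).$$
Suppose $\pi_j$ moves $v_j$ points, and put $v=\sum_jv_j\ge2$. By (11), the $j$th summand is at least $(3/2-o(1))v_j/n$; check $v_j\le n/2$ and $v_j>n/2$ separately. Hence $e^{-tD/R_1}\le n^{-1.3v}$.

At most $n^j$ permutations move exactly $j$ points. So the tuples with $v\ge m/\log n$ contribute at most
$$n^{-0.2}e^{-0.1m}\Big(1+\sum_{j\ge2}n^{-0.1j}\Big)^m=o(1).$$

If $v<m/\log n$, then at least $m(1-1/\log n)$ of the $\pi_j$ are the identity. Thus $D\ge(1-1/\log n)M\sum_jx_j$. By (11), these tuples contribute at most $(1+\Sigma)^m-1$, where
$$\Sigma=\sum_{j=2}^nn^j\exp\Big(-\big(1-O(1/\log n)\big)\,2tn\log n\,\big(1-(1-j/n)^k\big)\Big).$$
The term $j=2$ is $O(n^{2-4kt})$. The terms with $3\le j\le\sqrt n$ are $n^{(1-2kt+o(1))j}$. The remaining terms are at most $n^{(1-2t+o(1))j}$. So $\Sigma=O(n^{2-4kt})$. ∎

## 6. Proofs of Theorem 1 and Corollary 3

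**The conditional mean.** Let $\varrho=\mathbb E[X\mid d_1,\dots,d_r]$. Given the counts, the colouring is invariant in law under all permutations of the cells. So $\varrho$ is also the conditional mean of the average of $\mathbf wI_\sigma/a$ over $\sigma\in\mathrm{Sym}(\mathcal K)^m$. Jensen's inequality and Proposition 10(i) give $\mathbb E[\varrho^2;\mathcal G]\le\theta+o(1)$.

Proposition 7 gives $\mathbb E[\varrho;\mathcal G]\ge\theta-o(1)$, and $\varrho=0$ outside $\mathcal E$. Hence $\mathbb E[(\varrho-\mathbf 1_{\mathcal E})^2;\mathcal G]=o(1)$. Using Proposition 7 once more to remove $\mathcal G$,
$$\mathbb E|\varrho-\mathbf 1_{\mathcal E}|=o(1).\tag{14}$$

**The second moment.** Call a pair $(\sigma,\sigma')$ *near* if $\pi=(\sigma_i'\sigma_i^{-1})_i$ has $\alpha>7/8$, and *far* otherwise. The conflict graph of a stacking joins cells placed in the same position. The conflict graph of $\pi$ adds exactly $D$ edges to that of the identity. So by Lemma 6(ii),
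$$\sum\nolimits^*\mathbb E[\mathbf wI_{\rm id}I_\pi]\le\mathcal N\,\mathbb E[\mathbf wI_{\rm id}],\qquad\mathcal N:=\sum\nolimits^*e^{-(1-C_1\eta)D/r}.\tag{15}$$

Let $y_0>0$ and $\mathcal A=\mathcal G\cap\{Y\ge y_0\}$, and assume $\lambda\le(2+o(1))L$. For far pairs use Proposition 10(ii). For near pairs, including equal ones, use $Y^{-2}\le(y_0Y)^{-1}$ and (15). Together with (14), this gives
$$\mathbb E[X;\mathcal A]=\mathbb P(\mathcal A)+o(1),\qquad\mathbb E[X^2;\mathcal A]\le\theta+o(1)+2(1+\mathcal N)/y_0.\tag{16}$$

If $(1-C_1\eta)/r\ge1/R_1$, then $\mathcal N\le\mathcal N_1$. Otherwise $L-\lambda/2\ge L/(3\log n)$. In that case, since $D\le\binom m2N/8$, (5) gives
$$\mathcal N\le\mathcal N_1\exp\Big(\frac{m-1}8\big(L-(1-C_1\eta)\lambda/2\big)\Big)\le\mathcal N_1e^{H/7}.$$
In both cases,
$$1+\mathcal N\le2\exp\big(C_0mn^{2-4k}+H_+/7\big).\tag{17}$$

Below we use that $s=O(\sqrt{m\eta})$ and $\nu=o(R)$. We also use that, by (5), $H$ is increasing with slope $\asymp L^2/N$ for $r\asymp R$.

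**Part (a).** The hypothesis gives $H/(1+s)\to-\infty$. By Lemma 5, $Y\to0$ in probability. Also $\mathbb P(Z>0\mid d_1,\dots,d_r)\le\varrho Y$, and $\varrho\le2$ whp by (14). So $Z=0$ whp.

**Part (b).** For large $C$, the hypothesis gives $H/(1+s)\to\infty$ and $H\ge3C_0mn^{2-4k}$. In particular $\lambda\le2L$. Take $y_0=e^{H/2}$. Then $\mathcal A\subseteq\mathcal E$, and $\mathbb P(\mathcal A)=\theta-o(1)$ by Lemma 5. By (17), $(1+\mathcal N)/y_0\to0$. So (16) gives $\mathbb E[(X-1)^2;\mathcal A]=o(1)$, as required.

**Part (c).** Here $\theta\to1$ and $H=O(1+s)$. Passing to a subsequence, either $s$ is bounded or $s\to\infty$. If $s$ is bounded, the claim follows from Theorem 2, whose proof does not use (c).

If $s\to\infty$, then (17) gives $\log(1+\mathcal N)=O(s)$. Take $y_0=e^{Ks}$ with $K$ a large constant. By (16) and Cauchy–Schwarz, $\mathbb P(Z>0)\ge\mathbb P(Y\ge e^{Ks})^2-o(1)$. By (14), $\mathbb P(Z=0)\ge\mathbb P(Y\le e^{-s})-o(1)$. Both bounds stay away from zero by Lemma 5. ∎

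**Proof of Corollary 3.** By Stirling's formula,
$$r\,\mathbb P(\mathrm{Po}(\lambda)>N)=m\big((1+o(1))e\varepsilon\big)^N.$$
Fix $\delta>0$. By Lemma 4, $\theta\to1$ if $r\ge(1+\delta)em^{1+1/N}$, and $\theta\to0$ if $r\le(1-\delta)em^{1+1/N}$. For slowly growing $\omega$, both bounds in Theorem 1 are $(1+o(1))R$. ∎

## 7. Proof of Theorem 2

The hypothesis gives $s=o(n/\log n)$, $\theta\to1$ and $\mathcal N_1\le\mathcal N_{0.9}=o(1)$. By Lemma 5(i), $H=\log\mu-s^2/2+o(s)$.

If $H/(1+s)\to-\infty$, then Section 6 shows that $Z=0$ whp, and $\Lambda\to0$ in probability. If $H/(1+s)\to\infty$, then $Z$ and $\Lambda$ both tend to infinity in probability. Passing to subsequences, we may therefore assume $H=O(1+s)$. Then (5) gives $r=R(1+O(\eta+1/L))$, so $\mathcal N=o(1)$.

Choose an integer $\ell$ with $1+s\ll\ell\eta\ll n/\log n$. Then $\ell\le N$ and $\ell\eta^2\to0$. Fix $\ell$ *late* cells in layer $m$, and let $\mathcal F$ be generated by the colours of all other cells.

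A *candidate* is a tuple with $\sigma_1=\mathrm{id}$ that is rainbow when the late cells are ignored. It *survives* if it is rainbow. Given $\mathcal F$, each candidate survives with probability $p=(1-(m-1)/r)^\ell$, and $\log(1/p)\gg1+s$. Any two candidates both survive with probability at least $(1-2(m-1)/r)^\ell=(1-o(1))p^2$. Put $\hat\Lambda=\mathbb E[Z\mid\mathcal F]$.

**Step 1: $Y$ is nearly determined by $\mathcal F$.** Let $\hat{\mathbf w}$ be the weight computed without the late cells. Define $\hat Y$ and $\hat X$ by
$$\frac1{\hat Y}=\frac{\hat{\mathbf w}}{a\,n!^{m-1}}\exp\Big(\sum_{t=M-\ell}^{M-1}\frac t{rN}\Big),\qquad\hat X=\frac{\hat\Lambda}{\hat Y}.$$
Let $\mathcal B\in\mathcal F$ be the event that all counts without the late cells are at most $4L$. Let $\mathcal C=\{\max d_c\le5L\}\subseteq\mathcal G$. Since $r$ is polynomial in $n$, whp $\max d_c\le4L$, and this implies both events.

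Condition on an outcome of $\mathcal F$ in $\mathcal B$, and on the survival of at most two specified candidates. We claim that, uniformly,
$$\mathbf 1_{\mathcal C}\,\hat Y/Y\to1\quad\text{in }L^2.\tag{18}$$
Under this conditioning the late colours are independent, and each is uniform on at least $r-2m$ colours. Since $\ell/r=o(L)$, the event $\mathcal C$ holds whp.

Suppose $t$ cells have been exposed and all counts are at most $5L$. The current count $d$ of the next colour has mean $t/r+O(L\eta)$. Hence
$$\mathbb Eh(d)^{\pm2}=\exp\big(\pm2t/(rN)+O(\eta^2)\big).$$
Multiplying over the late cells gives $\mathbb E[(\hat Y/Y)^{\pm2};\mathcal C]\le1+o(1)$. Now (18) follows from the inequality $(x-1)^2\le x^2+x^{-2}-2$ for $x>0$.

**Step 2: two conditional moments.** By (18) and (14),
$$\mathbb E[\hat X;\mathcal B]=(1+o(1))\mathbb E[X;\mathcal B\cap\mathcal C]=1+o(1).$$
By Lemma 6(i), $\mathbb E\hat X=1+o(1)$ as well.

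Put $y_0=p^{0.05}$ and $\mathcal A=\mathcal B\cap\{\hat Y\ge y_0\}$. By Lemma 5, $Y\ge2y_0$ whp. So $\mathcal A$ holds whp, and (18) and (14) give
$$\mathbb E[\hat X;\mathcal B\setminus\mathcal A]\le(1+o(1))\mathbb E[X;Y<2y_0]=o(1).$$

Let $B$ count ordered near pairs of candidates, including equal pairs. Ignoring the late cells removes at most $\ell(m-1)$ of the $D$ extra conflict edges, and $e^{\ell(m-1)/r}\le1/p$. Lemma 6(ii) therefore gives
$$\mathbb E[p^2B/\hat Y^2;\mathcal A]\le\frac p{y_0}\,p^{-0.9}(1+\mathcal N_{0.9})\,\mathbb E\hat X=o(1).$$

Given $\mathcal F$, let $\Psi$ and $\Psi'$ be the expected numbers of ordered far pairs and ordered distinct near pairs of survivors. Then $\Psi\ge(1-o(1))(\hat\Lambda^2-p^2B)$. By (18), Proposition 10(ii) and (15),
$$\mathbb E[\Psi/\hat Y^2;\mathcal B]\le1+o(1),\qquad\mathbb E[\Psi'/\hat Y;\mathcal B]=o(1).$$
Combining these estimates,
$$1-o(1)\le\mathbb E[\hat X;\mathcal A]^2\le\mathbb E[\hat X^2;\mathcal A]\le\mathbb E[\Psi/\hat Y^2;\mathcal A]+o(1)\le1+o(1).$$
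Thus $\hat X\to1$ in probability. It follows that $\Psi/\hat Y^2\ge1-o(1)$ whp, and the bound on its mean forces $\Psi/\hat Y^2\to1$ in probability. Consequently
$$\hat\Lambda/Y\to1\text{ in probability},\qquad\mathbb E[(Z)_2\mid\mathcal F]=\hat\Lambda^2+o_{\mathbb P}(\hat\Lambda^2+\hat\Lambda).\tag{19}$$

**Step 3: Poisson approximation.** We use the Stein–Chen coupling bound [3, Theorem 1.B]. Let $Z=\sum_\sigma I_\sigma$ be a sum of indicators with mean $\hat\Lambda$. Suppose that $1+Z_\sigma$ has the law of $Z$ given $I_\sigma=1$. Then
$$d_{TV}(Z,\mathrm{Po}(\hat\Lambda))\le\hat\Lambda^{-1}\sum_\sigma\mathbb EI_\sigma\,\mathbb E|Z-Z_\sigma|.$$

Work conditionally on $\mathcal F$. For a candidate $\sigma$, resample every late cell whose colour conflicts in $\sigma$, uniformly from the colours that $\sigma$ allows there. Let $Z_\sigma$ count the other survivors afterwards. It has the required law, and $\sum_\sigma p\,\mathbb EZ_\sigma=\mathbb E(Z)_2$.

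Another candidate survives before resampling but not after with probability at most $p\ell(m/(r-m))^2$. So $\mathbb E(Z-Z_\sigma)_+\le p+O(\ell\eta^2\hat\Lambda)$. Using $|x|=2x_+-x$ and (19), the conditional distance is at most
$$\hat\Lambda^{-1}\big(\mathbb E[(Z)_2\mid\mathcal F]-\hat\Lambda^2\big)+2p+O(\ell\eta^2\hat\Lambda)=o_{\mathbb P}(1+\hat\Lambda).$$
When $\hat\Lambda$ is large, Chebyshev's inequality and (19) give $\mathbb P(Z\le j\mid\mathcal F)=O(1/\hat\Lambda)+o_{\mathbb P}(1)$.

The function $f(x)=\mathbb P(\mathrm{Po}(e^x)\le j)$ is monotone and Lipschitz. The last two estimates, (19) and Lemma 5(ii) give
$$\mathbb P(Z\le j)=\mathbb Ef(\log\hat\Lambda)+o(1)=\mathbb Ef\big(\log\mu-s^2/2+s(G_n+o(1))\big)+o(1).$$
The distribution function of $G_n+o(1)$ converges uniformly to that of $G$. Since $f$ is bounded and monotone, the right side is $\mathbb Ef(\log\Lambda)+o(1)$. ∎
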